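\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{Problem}{Problem 1}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\SSS}{\mathsf S}
\newcommand{\AAA}{\mathsf A}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\da}{{\downarrow}}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\Mull}{\mathtt M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PA}{\mathscr P^{\mathsf A}_p}

\begin{document}

\title[Irreducible restrictions: a short proof]{A short proof of the classification of irreducible restrictions of modular representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

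\begin{abstract}
Kleshchev, Morotti and Tiep completed the classification of the subgroups of $\SSS_n$ that act irreducibly on a modular representation other than the basic spin module. We give a short proof of their theorem. It uses neither their reduction theorems nor their dimension bounds, and for $n\geq 26$ it covers all characteristics together.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p>0$. Our subject is the following question, which arises in the Aschbacher--Scott program on maximal subgroups of classical groups.

\begin{Problem}
For which subgroups $G<\SSS_n$ and which $\F\SSS_n$-modules $D$ with $\dim D>1$ is the restriction $D\da_G$ irreducible?
\end{Problem}

Saxl \cite{S} answered it in characteristic $0$, and Brundan and Kleshchev \cite{BK} for $p\geq5$. Kleshchev, Morotti and Tiep \cite{KMT} dealt with $p=2,3$. Their proof starts from a reduction to doubly transitive groups \cite{KMT1}, obtained from the submodule structure of permutation modules and a detailed study of branching. It then applies the dimension bounds of \cite{KMT2} repeatedly to constrain the labeling partition, and removes the surviving partitions one by one. The aim of this paper is to replace all three stages by short direct arguments.

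We write $D^\la$ for the irreducible $\F\SSS_n$-module labeled by a $p$-regular partition $\la$, and define $\la^\Mull$ by $D^{\la^\Mull}\cong D^\la\otimes\sgn$. Let $\PA(n)$ be the set of those $\la$ for which $D^\la\da_{\AAA_n}$ is reducible. A $p$-regular partition $(l_1^{a_1},\dots,l_m^{a_m})$ with $l_1>\dots>l_m$ is called \emph{JS} if $p$ divides $l_k-l_{k+1}+a_k+a_{k+1}$ for all $k<m$. Put $\beta_n:=(\lfloor n/2\rfloor+1,\lceil n/2\rceil-1)$. When $p=2$, we call $D^{\beta_n}$ the \emph{basic spin module}.

The module $D^{(n-1,1)}$ is the \emph{heart} of the natural permutation module. Table~I states when it is irreducible over a $2$-transitive group of degree $n\geq5$. This is Mortimer's theorem \cite{Mo}, completed by \cite[Satz D.2.5]{Hiss} for the Ree groups and by \cite{GAP} for $Co_3$.

{\small
\[\begin{array}{|l|l|}
\hline
\text{Normal subgroup of $G$}&\text{Condition}\\ \hline\hline
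\AAA_n;\ M_{11}\ (n=11);\ M_{12}&\text{none}\\
\mathsf C_r^m\ (n=r^m)&p\neq r\\
PSL_2(q)\ (n=q+1)&p\neq2\text{ or $G$ is $3$-transitive}\\
PSL_d(q),\ d\geq3\ (n=(q^d-1)/(q-1))&p\nmid q\\
\AAA_7\ (n=15);\ Sp_{2m}(2),\ m\geq3;\ M_{22};\ M_{23};\ M_{24}&p\neq2\\
PSL_2(11)\ (n=11);\ M_{11}\ (n=12)&p\neq3\\
HS;\ Co_3&p\neq2,3\\
PSU_3(q),\ q>2&p\nmid q+1\\
{}^2B_2(q),\ q>2&p\nmid q+1+\sqrt{2q}\\
{}^2G_2(q)\ (n=q^3+1)&p\nmid(q+1)(q+1+\sqrt{3q})\\ \hline
\end{array}\]
\centerline{\sc Table I: Irreducibility of the heart}
}

\medskip
Table~II lists the sporadic examples as triples $(G,n;p)$. In its upper half $G$ is $2$-transitive. In its lower half $G$ fixes a point and is $2$-transitive on the others.

{\small
\begin{center}
\begin{tabular}{|l|p{11.3cm}|}
\hline
$\la$&$(G,n;p)$\\ \hline\hline
$(n-2,2)$&$(SL_3(2),7;5)$, $(P\Gamma L_2(8),9;\neq2,7)$, $(M_{11},11;\neq3,5)$, $(M_{11},12;2)$, $(M_{12},12;\neq5)$, $(M_{23},23;\neq2,3)$, $(M_{24},24;\neq2)$\\ \hline
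$(n-2,1^2)$&$(\SSS_5,6;3)$, $(M_{11},11;\neq2,11)$, $(M_{11},12;\neq2,3)$, $(M_{12},12;\neq2)$, $(\mathsf C_2^4\rtimes\AAA_7,16;\neq2)$, $(M_{22}\text{ or }\Aut M_{22},22;\neq2)$, $(M_{23},23;\neq2)$, $(M_{24},24;\neq2)$\\ \hline
$(5,3)$&$(AGL_3(2),8;5)$\\ \hline
$(21,2,1)$, $(21,1^3)$&$(M_{24},24;\neq2,3)$\\ \hline\hline
$(n-2,2)$&$(M_{11},12;2)$, $(M_{12},13;11)$, $(M_{23},24;11)$, $(M_{24},25;23)$\\ \hline
$(n-2,1^2)$&$(M_{11},12;3)$, $(M_{11}\text{ or }M_{12},13;13)$, $(\mathsf C_2^4\rtimes\AAA_7,17;17)$, $(M_{22}\text{ or }\Aut M_{22},23;23)$, $(M_{23},24;3)$, $(M_{24},25;5)$\\ \hline
$(6,3)$&$(AGL_3(2),9;5)$\\ \hline
$(22,1^3)$&$(M_{24},25;5)$\\ \hline
\end{tabular}

\smallskip
{\sc Table II: Sporadic examples}
\end{center}
}

The following is the main theorem of \cite{KMT}, where it is also called Theorem~A.

\begin{TheoremA}
Let $n\geq5$, $G<\SSS_n$, $\dim D^\la>1$ and $(p,\la)\neq(2,\beta_n)$. Then $D^\la\da_G$ is irreducible if and only if one of the following holds, up to conjugating $G$ and replacing $\la$ by $\la^\Mull$.
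\begin{enumerate}[\rm(i)]
\item $G=\AAA_n$ and $\la\notin\PA(n)$.
\item $\la=(n-1,1)$, and $G$ is $2$-transitive and satisfies the condition in Table~I.
\item $p=2$, $n=2a$ with $a$ odd, $\la=(n-1,1)$, and $G\leq\SSS_a\wr\SSS_2$ is transitive. Moreover $G\cap(\SSS_a\times\SSS_a)$ is $2$-transitive on both blocks, and the hearts of the blocks are non-isomorphic irreducible modules for it.
\item $p\neq2$, $n=2^m$, $\la=(n-2,1^2)$ and $G=AGL_m(2)$.
\item $G=\SSS_{n-1}$ and $\la$ is JS.
\item $G=\AAA_{n-1}$, $\la$ is JS and $\la\notin\PA(n)$.
\item $p\mid n$, $\la=(n-1,1)$, and $G\leq\SSS_{n-1}$ is $2$-transitive and satisfies the condition in Table~I for degree $n-1$.
\item $p\mid n=2^m+1$, $\la=(n-2,1^2)$ and $G=AGL_m(2)\leq\SSS_{n-1}$.
\item $(\la,G,n,p)$ appears in Table~II.
\end{enumerate}
\end{TheoremA}

The companion results of \cite{KMT}, such as those on basic spin modules and on $\AAA_n$-modules that do not extend to $\SSS_n$, are not treated here.

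No result proved in \cite{KMT,KMT1,KMT2} is used below. Besides the standard facts in \S\ref{SSGen}, we rely on:
\begin{itemize}
\item the lists of $2$-homogeneous groups \cite{Ca,Ka} and of $2$-transitive subgroups of $GL_m(2)$ \cite{CK}, the first of which depends on the classification of finite simple groups;
\item Table~I;
\item published Brauer characters and degrees for $n\leq24$, in Proposition~\ref{PSmall} only;
\item the Main Theorem of \cite{BK}, that is, Theorem~A for $p\geq5$, in the range $n\leq25$ only. (One superfluous entry of its list is deleted, as noted in \cite[\S1]{KMT}.)
\end{itemize}

The proof has three ingredients. Write $\la=(n-\ell,\mu)$. In Section~\ref{SPrel} we attach vectors of $D^\la$ to systems of $\ell$ disjoint pairs of points. A triangular Gram matrix gives $\dim D^\la\geq\binom{n-\ell-1}{\ell}$, and James's halving argument \cite{JDim} converts this into an exponential bound for large $\ell$. Bounds of a similar kind were obtained by other means in \cite{KMT2,KLT}.

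In Section~\ref{SRed} we reduce to $2$-homogeneous groups. An element of $\F\SSS_n$ that commutes with $G$ acts as a scalar, so differences of its conjugates annihilate $D^\la$. The two annihilating elements that result are already used in \cite{KS}, \cite[\S3]{BK} and \cite[\S6]{KMT1}, to construct maps from permutation modules to $\operatorname{End}_\F(D^\la)$. Deriving them from a single invariant element makes the structure of these modules irrelevant.

In Sections~\ref{SSmall}--\ref{SSp} we go through the $2$-homogeneous groups. The main point is that any $\ell$ points of a projective or affine space lie in a subspace of rank at most $\ell$. This bounds all $G$-composition factors of the permutation module on $\ell$-tuples at once. Subspace stabilizers also appear in \cite[\S6]{KMT}, but for subspaces with at least $2\ell$ points and by way of fixed vectors. Section~\ref{SMain} assembles the proof.

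\section{Preliminary results}\label{SPrel}

\subsection{Generalities}\label{SSGen}
Let $\Om=\{1,\dots,n\}$. We follow \cite{J}. Tabloids form an orthonormal basis of $M^\la$, and $D^\la$ is the quotient of the Specht module $S^\la$ by the radical of the form. Every polytabloid is nonzero in $D^\la$, and the signed column sum of a $\la$-tableau does not annihilate $D^\la$.

The \emph{level} of $D=D^\la$ is $\ell:=n-\max(\la_1,\la^\Mull_1)$. By \cite[12.1]{J}, it is the least $\ell$ such that $D$ or $D\otimes\sgn$ is a composition factor of $M^{(n-\ell,1^\ell)}$. Tensoring with $\sgn$ is harmless, so we normalize $\la=(n-\ell,\mu)$, where $\mu$ is a $p$-regular partition of $\ell$.

If $n\geq5$ and $\dim D>1$, then $D$ is faithful. If moreover $D\da_G$ is irreducible, then $(\dim D)^2\leq|G|$, and $D^N=0$ whenever $1\neq N\unlhd G$. In particular $O_p(G)=1$.

\begin{Lemma}\label{LBr}
{\rm(i)} $D^\la\da_{\SSS_{n-1}}$ is irreducible if and only if $\la$ is JS. Its label is then $\la$ with the top removable node deleted.

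{\rm(ii)} If $p=2$ and $\la$ has at least three rows, then $D^{(3,2,1)}$ is a composition factor of $D^\la\da_{\SSS_6}$.
\end{Lemma}
\begin{proof}
Part (i) is proved in \cite{JS,K1}. By \cite[Theorem 1.4]{K2}, deleting a normal node of $\la$ gives the label of a composition factor of $D^\la\da_{\SSS_{n-1}}$, provided the result is $p$-regular. For $p=2$ take the last node of the first row $j$ with $\la_j\geq\la_{j+1}+2$, or of the last row if there is no such $j$. No addable node above it has the same residue, so it is normal. Repeated deletion loses a row only at a staircase, so it passes through $(3,2,1)$.
\end{proof}

\begin{Lemma}[Wales \cite{W}]\label{LSpin}
Let $p=2$, $n\geq5$, and let $c$ be a $3$-cycle. Then $1+c+c^2$ annihilates $D^\la$ if and only if $\la=\beta_n$.
\end{Lemma}
\begin{proof}
The basic spin character satisfies $\varphi(c)=-\varphi(1)/2$ by \cite{W}, so $c$ has no fixed vectors on $D^{\beta_n}$. Conversely, suppose that $1+c+c^2$ annihilates $D^\la$. It is then not a factor of a signed column sum, so $\la=(n-k,k)$. A polytabloid is fixed by a copy of $\SSS_{n-2k}$, so $n-2k\leq2$.
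\end{proof}

\subsection{Frames}
Let $\F\Om$ have orthonormal basis $\{e_a\}$. A \emph{frame} is a sequence $v=(v_1,\dots,v_\ell)$ of nonzero vectors of $\F\Om$ with coordinate sum $0$, whose supports are pairwise disjoint and do not cover $\Om$. We call $e_a-e_b$ a \emph{pair}. A \emph{transversal} of $v$ is a set $\{a_1,\dots,a_\ell\}$ with $v_i(a_i)\neq0$ for all $i$.

For a $\mu$-tabloid $x$, let $x(a_1,\dots,a_\ell)$ be the $\la$-tabloid obtained by replacing each $i$ with $a_i$ and putting all other points in a new top row. Define
$$
\theta_v:M^\mu\to M^\la,\qquad x\mapsto\sum v_1(a_1)\cdots v_\ell(a_\ell)\,x(a_1,\dots,a_\ell),
$$
where the sum is over transversals. Comparing tabloids, we find for frames $v,w$ that
\begin{equation}\label{EForm}
\langle\theta_vx,\theta_wy\rangle=\sum_{\pi\in\SSS_\ell}\langle\pi x,y\rangle\prod_i\langle v_i,w_{\pi(i)}\rangle .
\end{equation}
As $\mu$ is $p$-regular, we can fix $\xi,\eta\in S^\mu$ with $\langle\xi,\eta\rangle=1$.

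\begin{Lemma}\label{LFrame}
{\rm(i)} $\theta_v(S^\mu)\subseteq S^\la$, and the image $[v]$ of $\theta_v\xi$ in $D^\la$ is nonzero.

{\rm(ii)} If $D^\la\da_G$ is irreducible and $v,w$ are frames, then some element of $G$ maps some transversal of $v$ onto a transversal of $w$.
\end{Lemma}
\begin{proof}
(i) By \cite[17.18]{J}, $S^\la$ is the intersection of the kernels of the maps that move a given positive number of entries from row $i+1$ to row $i$ in all possible ways. For $i\geq2$, $\theta_v$ intertwines these with the corresponding maps on $M^\mu$. For $i=1$, every term moves some $a_s$ into the top row. The resulting tabloid does not depend on $a_s$, so summing over $a_s$ gives $0$. Thus $\theta_v(S^\mu)\subseteq S^\la$.

Choose $a_i\neq b_i$ in the support of $v_i$, and $b_0$ outside all the supports. Define the \emph{shifted frame} by $w_i=e_{a_i}-e_{b_{i-1}}$. The matrix $(\langle v_i,w_j\rangle)$ is triangular with nonzero diagonal, so $\langle\theta_v\xi,\theta_w\eta\rangle\neq0$ by \eqref{EForm}.

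(ii) Otherwise $[w]$ would be orthogonal to the $G$-submodule generated by $[v]$.
\end{proof}

\subsection{Dimension bounds}

\begin{Proposition}\label{PDim}
Let $D$ be an irreducible $\F\SSS_n$-module of level $\ell$.
\begin{enumerate}[\rm(i)]
\item If $2\ell<n$, then $\dim D\geq\binom{n-\ell-1}{\ell}$.
\item If $5\leq n\leq5\ell+3$, then $\dim D>2^{(n-3)/2}$.
\item If $n\geq5\ell+4$, then $\dim D\geq\binom{n-k-1}{k}$ for all $k\leq\ell$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) There are $\binom{n-\ell-1}{\ell}$ subsets $I=\{i_1<\dots<i_\ell\}$ of $\{2,\dots,n-1\}$ without consecutive elements. Define frames $v^I$ and $w^I$ by $v^I_s=e_{i_s}-e_{i_s+1}$ and $w^I_s=e_{i_s}-e_{i_s-1}$. Note that $\langle v_s^I,w_t^J\rangle=0$ unless $j_t\geq i_s$. By \eqref{EForm}, the number $\langle\theta_{v^I}\xi,\theta_{w^J}\eta\rangle$ is $1$ if $I=J$, and is $0$ if $I\neq J$ and $\sum j_t\leq\sum i_s$. So the vectors $[v^I]$ are linearly independent.

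(ii) Suppose first that $n\geq5\ell-4$, and put $N=n-\ell-1$. By (i), it suffices to show that $\binom N\ell>2^{(n-3)/2}$. This is immediate for $\ell=1$, $5\leq n\leq8$, and for $\ell=2$, $6\leq n\leq13$. For $\ell\geq2$ the inequality passes from $(n,\ell)$ to $(n+5,\ell+1)$. Indeed $4\ell-5\leq N\leq4\ell+2$, so
$$
\binom{N+4}{\ell+1}\geq\binom N{\ell+1}+4\binom N\ell+6\binom N{\ell-1}\geq\Big(\frac13+4+\frac43\Big)\binom N\ell>2^{5/2}\binom N\ell .
$$

For $n\leq5\ell-5$ we use induction on $n$. If $n\leq6$, it is enough that $\dim D\geq3$. Let $n\geq7$. The kernel and image of $1-(n-1,n)$ on $D$ are nonzero $\SSS_{n-2}$-submodules whose dimensions add up to $\dim D$. So there is an irreducible $\SSS_{n-2}$-submodule $E$ with $\dim D\geq2\dim E$. Since $D$ is a quotient of the module induced from $E$, the level of $E$ is at least $\ell-2$. As $n-2\leq5(\ell-2)+3$, the inductive hypothesis applies to $E$.

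(iii) For $k<\ell$, passing from $k$ to $k+1$ multiplies $\binom{n-k-1}{k}$ by $\frac{n-2k-2}{k+1}\cdot\frac{n-2k-1}{n-k-1}\geq2\cdot\frac12$. Now use (i).
\end{proof}

\section{Reduction to doubly homogeneous groups}\label{SRed}

For the rest of the paper, $n\geq5$, and $D=D^\la$ has dimension greater than $1$ and is not basic spin.

For $z\in\F\SSS_n$ put $\partial_{ab}z:=z-(a\,b)z(a\,b)$. If $z$ acts on $D$ as a scalar, then $\partial_{ab}z$ annihilates $D$. The operators attached to disjoint pairs commute, and $\partial_{ab}$ kills every permutation that fixes both $a$ and $b$.

\begin{Lemma}\label{LDiff}
Let $f$ be an $\F$-valued function on the $2$-subsets of $\Om$. If $z=\sum f(ab)\,(a\,b)$ acts on $D$ as a scalar, then $f(ac)-f(bc)=f(ad)-f(bd)$ for all distinct $a,b,c,d$.
\end{Lemma}
\begin{proof}
We have
$$
\partial_{12}\partial_{34}z=\big(f(13)-f(23)-f(14)+f(24)\big)\,x,\qquad x:=(1\,3)-(2\,3)-(1\,4)+(2\,4).
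$$
So it suffices to show that $xD\neq0$. Suppose that $xD=0$.

If $p\neq2$, square the operator identity $(1\,3)+(2\,4)=(1\,4)+(2\,3)$. This gives $(1\,3)(2\,4)=(1\,4)(2\,3)$ on $D$, although $D$ is faithful.

If $p=2$, then $x=T_{123}+T_{124}$, where $T_{abc}:=(a\,b)+(a\,c)+(b\,c)$. By conjugation all $T_{abc}$ act as the same operator. This operator commutes with $\SSS_n$, so it is a scalar. Hence the idempotent $(1\,2)T_{123}=1+(1\,2\,3)+(1\,3\,2)$ acts as $1$ or as $0$. The first contradicts faithfulness, and the second contradicts Lemma~\ref{LSpin}.
\end{proof}

Let $z_A$ be the sum of the transpositions supported in $A\subseteq\Om$. Taking $a,c\in A$ and $b,d\notin A$ in Lemma~\ref{LDiff}, we get:
\begin{equation}\label{EzA}
\text{if $2\leq|A|\leq n-2$, then $z_A$ does not act on $D$ as a scalar.}
\end{equation}

\begin{Lemma}\label{LWr}
Let $p=2$, $n=2a$ and $K=\SSS_a\wr\SSS_2$. If $D\da_K$ is irreducible, then $\la=(n-1,1)$.
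\end{Lemma}
\begin{proof}
Let $A$ and $B$ be the blocks.

\smallskip
{\sf Step 1: $\la$ has two rows.}
By Clifford's theorem and \eqref{EzA}, $D$ is a sum of two irreducible modules for the base group, on which $z_A$ acts by distinct scalars. The sum $y_A$ of the $3$-cycles supported in $A$ also acts on each of them as a scalar. So $y_A-\gamma z_A$ is a scalar on $D$ for some $\gamma\in\F$. Number the points so that $1,3,5\in A$ and $2,4,6\in B$. Then $D$ is annihilated by
$$
y:=\partial_{12}\partial_{34}\partial_{56}(y_A-\gamma z_A),
$$
which is the sum of the sixteen $3$-cycles that move one point from each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$.

By Lemma~\ref{LBr}(ii), it suffices to show that $yD^{(3,2,1)}\neq0$. This module is the reduction of the character of degree $16$ of $\SSS_6$, which is odd exactly on the $5$-cycles. Let $g=(1\,2\,3\,4\,5)$. We count the summands $c$ of $y$ for which $cg$ is a $5$-cycle. Each of the four supports containing $5$ contributes exactly one of its two $3$-cycles. If $c$ moves $6$, then $cg$ has a fixed point only when $c$ sends $3$ to $2$, and in that case $cg$ is a $5$-cycle. The total is five, so $yg$ has nonzero trace on $D^{(3,2,1)}$.

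\smallskip
{\sf Step 2: $\la\neq(n-k,k)$ for $2\leq k\leq a-2$.}
Suppose otherwise. Say that a frame has type $i$ if it consists of $i$ pairs in $A$ and $k-i$ pairs in $B$. Put $j=\lceil k/2\rceil$. Frames of types $j$ and $j+1$ would violate Lemma~\ref{LFrame}(ii), and both exist unless $a$ is odd and $k=a-2$.

In that case take $v$ of type $j=(a-1)/2\geq2$. Renumber so that $v_1=e_1+e_4$ and $v_2=e_2+e_5$ lie in $A$, and $3$ is the unpaired point of $A$. Let $b,b',b''$ be the unpaired points of $B$. Put $c=(1\,2\,3)$ and $u=(1+c+c^2)[v]$.

We claim that $\langle u,h[v]\rangle=0$ for all $h\in K$. If $h$ swaps the blocks, then $hv$ has type $j-1$, and this is clear. Otherwise the pairing is a product of a pairing on $A$ and one on $B$. The first has the form $\langle(1+c+c^2)e,e'\rangle$ with $e,e'\in S^{\beta_a}$, and it vanishes by Lemma~\ref{LSpin}.

On the other hand, let $w_1=e_1+e_b$ and $w_2=e_2+e_{b'}$, and let $w_3,\dots,w_k$ be the shift of $v_3,\dots,v_k$ starting at $b''$. By \eqref{EForm}, $[w]$ pairs to $1$ with $[v]$, and to $0$ with $c[v]$ and $c^2[v]$. So $u\neq0$, which contradicts irreducibility.
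\end{proof}

\begin{Theorem}\label{TRed}
If $D\da_G$ is irreducible, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $G$ fixes a point and is transitive on the others;
\item $p=2$, $\la=(n-1,1)$, and $G$ is a transitive subgroup of $\SSS_{n/2}\wr\SSS_2$;
\item $G$ is $2$-homogeneous.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Schur's lemma and \eqref{EzA}, either (a) holds or $G$ is transitive. Suppose that $G$ is transitive but not $2$-homogeneous. An orbit on $2$-subsets is then a regular graph, neither empty nor complete. Let $f$ be its indicator function. By Lemma~\ref{LDiff}, $f(ac)-f(bc)$ is independent of $c\notin\{a,b\}$ modulo $p$.

If $p\neq2$, this difference is constant as an integer. Its sum over $c$ is $0$ by regularity, so it vanishes. Then $f$ is constant, a contradiction.

If $p=2$, the number of edges inside a triple has the same parity for all triples. Passing to the complementary graph, we may assume that it is odd. Then there is no induced path with two edges, and no three points are pairwise non-adjacent. So the graph is a union of two disjoint cliques, and $G\leq\SSS_{n/2}\wr\SSS_2$. Now Lemma~\ref{LWr} gives (b).
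\end{proof}

\section{The small doubly transitive groups}\label{SSmall}

A $2$-homogeneous group that is not $2$-transitive is affine \cite{Ka}. So by \cite{Ca}, a $2$-homogeneous group not containing $\AAA_n$ lies in one of the following $2$-transitive groups, where $r$ is prime and $q=r^f$:
\begin{equation}\label{EList}
\begin{gathered}
AGL_m(r),\quad P\Gamma L_d(q),\quad Sp_{2m}(2)\ (m\geq3),\quad P\Gamma U_3(q),\quad\Aut{}^2B_2(q),\quad\Aut{}^2G_2(q),\\
HS,\quad Co_3,\quad M_{11},\quad M_{12},\quad\Aut M_{22},\quad M_{23},\quad M_{24}.
\end{gathered}
\end{equation}
The overgroup can be chosen with the same socle, except for $PSL_2(11)<M_{11}$, $M_{11}<M_{12}$ and $\AAA_7<GL_4(2)$. We call a group in \eqref{EList} \emph{exceptional} if $n\leq16$ or its socle is a Mathieu group.

\begin{Proposition}\label{PSmall}
Let $p\leq3$ and $\ell\geq2$, and let $G$ be $2$-homogeneous with exceptional overgroup. If $G$ is affine of degree $8$ or $16$ and $D\da_G$ is irreducible, then $p=3$ and $\la=(n-2,1^2)$. For every other $G$, the restriction $D\da_G$ is irreducible if and only if $(\la,G,n,p)$ is in the upper half of Table~II.
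\end{Proposition}
\begin{proof}
This is a finite inspection of published data, as it is in \cite{KMT}. In Table~III, $b_p$ is an upper bound for the irreducible $p$-Brauer degrees of the groups shown. It comes from \cite{ABC}, and from Clifford theory for the affine groups. Next to it are all values $\dim D\leq b_p$ with $\ell\geq2$ and $D$ not basic spin. These are taken from the tables of \cite{J} for $n\leq13$. For larger $n$ they are contained in M\"uller's list \cite{Mu} of the irreducible modules of dimension at most $n^3$; see also \cite[Appendix]{JDim} and \cite[Lemma 1.23]{BK}.

{\small
\[\begin{array}{|c|l||c|l||c|l|}
\hline
n&\text{Groups}&b_2&\dim D&b_3&\dim D\\ \hline\hline
5&AGL_1(5)&4&&4&\\
6&PGL_2(5)&4&&6&\mathbf6\\
7&GL_3(2),\ AGL_1(7)&8&&7&\\
8&AGL_3(2),\ PGL_2(7)&8&&21&13,\ \mathbf{21}\\
9&P\Gamma L_2(8),\ AGL_2(3)&16&&27&21,\ \mathbf{27}\\
10&P\Gamma L_2(9)&20&&20&\\
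11&M_{11},\ AGL_1(11)&44&\mathbf{44}&45&34,\ \mathbf{45}\\
12&M_{12},\ PGL_2(11)&144&\mathbf{44},\ 100&99&\mathbf{45},\ \mathbf{54}\\
13&SL_3(3),\ AGL_1(13)&26&&27&\\
14&PGL_2(13)&14&&14&\\
15&GL_4(2)&64&&45&\\
16&AGL_4(2)&64&&315&103,\ \mathbf{105}\\
22&\Aut M_{22}&140&&231&208,\ \mathbf{210}\\
23&M_{23}&896&230&1035&208,\ \mathbf{231}\\
24&M_{24}&1792&230,\ 1496&10395&\mathbf{231},\ \mathbf{252},\ 1540,\ 1726,\ 6854,\ 7315\\ \hline
\end{array}\]
\centerline{\sc Table III: The exceptional groups}
}

\medskip
Only the bold values are Brauer degrees of a group in their row, and then only of the first group. Each belongs to $D^{(n-2,2)}$ or $D^{(n-2,1^2)}$, and for $n=8,16$ to the latter. The Brauer characters of these two modules are determined by the permutation character \cite[24.1, 24.15]{J}. For $n\neq8,16$, comparison with \cite{ABC} shows that each bold entry is irreducible over the first group in its row.

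The proper subgroups left to consider are $PSL_2(5)$, $PSL_2(8)$, $PSL_2(11)$, $M_{11}<M_{12}$ and $M_{22}$. The first three are too small. The same comparison gives irreducibility for $M_{22}$, and for $M_{11}$ exactly when $p=2$.
\end{proof}

From here to the end of Section~\ref{SSp}, the characteristic is arbitrary.

\begin{Lemma}\label{LGen}
Let $G$ be a non-exceptional group in \eqref{EList}, let $\ell\geq2$, and let $D\da_G$ be irreducible. Then
\begin{equation}\label{ELow}
n\geq5\ell+4,\qquad\text{and}\qquad\dim D\geq\binom{n-k-1}{k}\ \text{ for all }k\leq\ell.
\end{equation}
Moreover, $G$ is $AGL_m(r)$ with $m\geq2$, $P\Gamma L_d(q)$ with $d\geq3$, $Sp_{2m}(2)$ or $Co_3$.
\end{Lemma}
\begin{proof}
The order formulas give $|G|<2^{n-3}$. The tightest cases are $|P\Gamma L_2(16)|=16320<2^{14}$ and $|AGL_5(2)|=319979520<2^{29}$. So \eqref{ELow} follows from Proposition~\ref{PDim}.

In particular $\dim D\geq\binom{n-3}2>n^{3/2}$. This excludes $AGL_1(r)$ and the unitary, Suzuki and Ree groups, which have order at most $n^3$. It excludes $P\Gamma L_2(q)$, whose degrees are at most $f(q+1)\leq n^{3/2}$. Finally, $|HS|^{1/2}<6660<\binom{173}2$.
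\end{proof}

\section{Affine and projective groups}\label{SAff}

\subsection{Spaces with at least three points on a line}

\begin{Proposition}\label{PFlat}
Let $n\geq17$, and let $G$ be $P\Gamma L_d(q)$, or $AGL_{d-1}(r)$ with $r$ odd, where $d\geq3$. If $\ell\geq2$, then $D\da_G$ is reducible.
\end{Proposition}
\begin{proof}
Suppose otherwise, so that \eqref{ELow} holds. Note that $n\geq21$. The \emph{rank} of a subspace of $\Om$ is the least number of points spanning it. Put $k=\min(\ell,d)$.

The module $D$ is a composition factor of the permutation module $\F[\Om^\ell]$. This is a quotient of $\bigoplus_\Gamma\F[\Gamma^\ell]$, where $\Gamma$ runs over the subspaces of rank $k$. The latter module is induced from the stabilizer of one $\Gamma$, which acts through $G_k:=P\Gamma L_k(q)$ or $AGL_{k-1}(r)$. Let $c_k$ be the number of ordered $k$-tuples spanning $\Gamma$. There are at most $k!\binom nk/c_k$ subspaces of rank $k$, so
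\begin{equation}\label{EUp}
\dim D\leq\binom nk\frac{k!\,b}{c_k},
\end{equation}
where $b$ is the largest dimension of a $G_k$-composition factor of $\F[\Gamma^\ell]$.

Let $k=2$, so that $\ell=2$, and let $s\geq3$ be the size of a line. The ordinary constituents of $\C[\Gamma^2]$ over $\SSS_s$ show that $b\leq\max\big(s-1,\binom{s-1}2\big)$. By \eqref{EUp}, $\binom n2-\dim D$ is at least $n(n-1)/6$ if $s=3$, and at least $n(n-1)/s$ if $s\geq4$. Both numbers are at least $3n$, since $n\geq21$ and $n-1\geq s(s-1)$. But \eqref{ELow} gives $\binom n2-\dim D\leq3n-6$.

Let $k\geq3$. We use $b\leq|G_k|^{1/2}$. Put $\gamma_k:=c_k^2/|G_k|$, which equals $|GL_k(q)|/(f(q-1)^{2k-1})$ or $|AGL_{k-1}(r)|$. In the projective case,
$$
\gamma_3=\frac{q^3(q+1)(q^2+q+1)}{f(q-1)^2}\geq168,\qquad
\frac{\gamma_{k+1}}{\gamma_k}=\frac{q^k(q^{k+1}-1)}{(q-1)^2}\geq4^k.
$$
In the affine case, $\gamma_3\geq432$ and $\gamma_{k+1}/\gamma_k=r^k(r^k-1)\geq4^k$. By induction $k!/\sqrt{\gamma_k}<2^{2-k}$, so \eqref{EUp} gives $\dim D<2^{2-k}\binom nk$. On the other hand, \eqref{ELow} gives
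$$
\frac{\dim D}{\binom nk}\geq\prod_{i=0}^{k-1}\Big(1-\frac{k+1}{n-i}\Big).
$$
For $k=3$ the product exceeds $1/2$, as $n\geq21$. For $k\geq4$ it exceeds $(3/4)^k>2^{2-k}$, as $n\geq5k+4$. This is a contradiction.
\end{proof}

\subsection{Affine spaces over $\F_2$}
Here $\Om=V=\F_2^m$, and we also write $V$ for the group of translations. As in \cite[\S5]{KMT}, we look for $V$-fixed vectors. We find them among the eigenvectors of a larger abelian group; such eigenvectors also underlie the notion of rank in \cite{KLT}.

\begin{Proposition}\label{PAGL}
Let $G=AGL_m(2)$ with $m\geq5$, and let $\ell\geq2$. If $D\da_G$ is irreducible, then $p\neq2$ and $\la=(n-2,1^2)$.
\end{Proposition}
\begin{proof}
We have $D^V=0$, so $p\neq2$. Write $V=R\oplus T$ with $|R|=4$. By \eqref{ELow}, $\ell<|T|$. Take distinct $t_1,\dots,t_\ell\in T$ and nontrivial characters $\chi_1,\dots,\chi_\ell$ of $R$ with trivial product. The vectors $v_i=\sum_{x\in R}\chi_i(x)e_{x+t_i}$ form a frame, and $R$ fixes $[v]$.

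Let $R^T\leq\SSS_n$ be the group that translates each coset of $R$ independently. Then $[v]$ is an eigenvector for $R^T$. Its character is the function on $T$ that takes the value $\chi_i$ at $t_i$ and is trivial elsewhere. Let $T_0\leq T$ be the group of periods of this function. If $T_0$ fixes $[v]$, then $\sum_{t\in T/T_0}t[v]$ is fixed by $V$. It is nonzero, because its terms have distinct characters, and this contradicts $D^V=0$. We can arrange that $T_0$ fixes $[v]$ unless $\la=(n-2,1^2)$:
\begin{itemize}
\item If $\ell$ is odd, let $\chi_1$, $\chi_2$ and $\chi_3=\dots=\chi_\ell$ be distinct. Then $T_0=0$.
\item If $\ell\geq4$ is even, let $\chi_1=\chi_2\neq\chi_3=\dots=\chi_\ell$, and choose $\{t_3,\dots,t_\ell\}$ not invariant under translation by $t_1+t_2$. Then $T_0=0$.
\item If $\la=(n-2,2)$, let $\chi_1=\chi_2$. The only nonzero period swaps $v_1$ and $v_2$, so it fixes~$[v]$.\qedhere
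\end{itemize}
\end{proof}

The next result goes back to \cite{S,BK}.

\begin{Lemma}\label{LWedge}
Let $p\neq2$, $m\geq3$, $\la=(n-2,1^2)$ and $G=V\rtimes H$ with $H\leq GL_m(2)$. Then $D\da_G$ is irreducible if and only if $H=GL_m(2)$, or $m=4$ and $H=\AAA_7$.
\end{Lemma}
\begin{proof}
As $p\nmid2n$, the module $D$ is the exterior square of the heart \cite[24.1]{J}. So it has a basis of vectors $\alpha\wedge\alpha'$, one for each unordered pair of distinct nontrivial characters of $V$. The eigenspace $D_\chi$ of $\chi\neq1$ is spanned by the vectors $\alpha\wedge\alpha\chi$. By Clifford theory, $D\da_G$ is irreducible if and only if $H$ is transitive on the nontrivial characters and $D_\chi$ is irreducible over $H_\chi$.

Suppose that this holds. Since $G$ permutes the lines spanned by the basis vectors, $H$ is transitive on unordered pairs. It is also transitive on ordered pairs, as otherwise $D_\chi$ would be a permutation module of dimension greater than $1$. By \cite{CK}, the only subgroups of $GL_m(2)$ that are $2$-transitive on nonzero vectors are the two named.

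Conversely, let $H=GL_m(2)$. For each homomorphism $\phi$ from the character group to $\mathbb Z/2$ with $\phi(\chi)=0$, the map $\alpha\mapsto\alpha\chi^{\phi(\alpha)}$ multiplies $\alpha\wedge\alpha\chi$ by $(-1)^{\phi(\alpha)}$. So the basis lines of $D_\chi$ afford distinct characters of the group of these maps. As $H_\chi$ permutes the lines transitively, $D_\chi$ is irreducible. If $H=\AAA_7$, then $H_\chi\cong GL_3(2)$, and $D_\chi$ is induced from the sign character of $\SSS_4$. This gives the irreducible character of degree $7$, which remains irreducible modulo every odd prime.
\end{proof}

\section{Doubly transitive groups $Sp_{2m}(2)$ and $Co_3$}\label{SSp}

Both groups preserve a nontrivial two-graph \cite{T}. This means that there is a symmetric $\pm1$-matrix $S$ on $\Om$ with diagonal $1$ such that the \emph{sign} $S_{ab}S_{bc}S_{ca}$ of a $3$-subset is $G$-invariant and not constant.

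We recall the construction for $Sp_{2m}(2)$, with symplectic form $B$. Here $\Om$ consists of the quadratic forms of one type that polarize to $B$. Fix $Q\in\Om$. The map $u\mapsto Q+B(u,-)$ identifies the zero set of $Q$ with $\Om$, and $G$ acts on this set by affine maps with symplectic linear part. Put $S_{uv}=(-1)^{B(u,v)}$. The sign of $\{u,v,w\}$ is then $(-1)^{B(u+w,v+w)}$.

\begin{Proposition}\label{PSp}
Let $G=Sp_{2m}(2)$ with $m\geq3$, or $G=Co_3$. If $\ell\geq2$, then $D\da_G$ is reducible.
\end{Proposition}
\begin{proof}
Suppose otherwise, so that \eqref{ELow} holds.

\smallskip
{\sf Case 1: $\ell=2$.}
For each $g\in G$ there are signs $\varepsilon_a$, unique up to a common sign, with $S_{ga,gb}=\varepsilon_a\varepsilon_bS_{ab}$. The maps $e_a\mapsto\varepsilon_ae_{ga}$ commute with $S$ and define a projective representation $W=\C\Om$ of $G$. They permute the vectors $S_{ab}\,e_a\otimes e_b$, so $W\otimes W\cong\C[\Om^2]$. As $S$ is real, symmetric and not scalar, $W=W_1\oplus W_2$ for nonzero invariant subspaces defined over $\mathbb R$.

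Suppose that $\dim W_i\leq4$. The simple group $G$ contains $\AAA_8$, so it has no nontrivial projective representation of this degree. Hence there is a real invariant line. By transitivity it is spanned by a vector with entries $\sigma_a=\pm1$. Then $\sigma_a\sigma_bS_{ab}$ is $G$-invariant, and so constant for $a\neq b$. This makes all $3$-subsets have the same sign, a contradiction.

Thus $5\leq\dim W_i\leq n-5$. The module $\C[\Om^2]$ is a sum of symmetric and exterior squares of the $W_i$ and copies of $W_1\otimes W_2$. Therefore $\dim D\leq\max\big(\binom{n-4}2,n^2/4\big)<\binom{n-3}2$, contrary to \eqref{ELow}.

\smallskip
{\sf Case 2: $\ell\geq3$.}
For $Sp_6(2)$ and $Co_3$ we have $|G|^{1/2}<\binom{n-4}3$, contrary to \eqref{ELow}. So $G=Sp_{2m}(2)$ with $m\geq4$. Since $n\geq2^{m-1}(2^m-1)$, we have
$$
\binom{n-m-1}{m}\geq\Big(\frac{n-m-1}{m}\Big)^m>2^{m(m+1/2)}>|G|^{1/2}.
$$
Hence $\ell<m$, and so $2\ell\leq2^{m-1}$. Choose a frame $v$ of pairs inside a totally singular subspace of dimension $m-1$. All $3$-subsets of its transversals have sign $+1$.

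As $m\geq4$, the quadratic space contains a $6$-space of plus type. We model it by the even subsets $X$ of $\{1,\dots,8\}$ modulo complements, with $Q(X)=|X|/2$. The zero vector and the five vectors $\{1,2,3,x\}$ give six points of $\Om$ all of whose $3$-subsets have sign $-1$. Choose a frame $w$ of pairs, three of which partition these six points. Every transversal of $w$ contains a $3$-subset of sign $-1$. So $v$ and $w$ violate Lemma~\ref{LFrame}(ii).
\end{proof}

\section{Proof of the main theorem}\label{SMain}

We first deal with $\AAA_{n-1}$, using a Jucys--Murphy element.

\begin{Lemma}\label{LAlt}
If $D$ is irreducible over $\SSS_{n-1}$ and over $\AAA_n$, then it is irreducible over $\AAA_{n-1}$.
\end{Lemma}
\begin{proof}
Otherwise $D=E_+\oplus E_-$, where the even elements of $\SSS_{n-1}$ preserve the summands and the odd ones swap them. The element $\sum_{j<n}(j\,n)$ commutes with $\SSS_{n-1}$, so it acts as a scalar $i$. Conjugating by $t=(n-1,n)$, we get $t=i-L$ on $D$, where $L=\sum_{j<n-1}(j,n-1)$ swaps the summands. If $i=0$, then all Coxeter generators swap the summands, and $\AAA_n$ preserves $E_+$. So $i\neq0$.

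Let $s=(n-2,n-1)$ and $c=st$. Comparing the parts of $sts=tst$ that preserve the summands gives $Ls+sL=-1$, that is, $c+c^{-1}=1+2is$ on $D$. For $p=2$ this contradicts Lemma~\ref{LSpin}. For $p\neq2$ it makes $s$ commute with $c$ on the faithful module $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By \cite{BK}, we may assume that $p\leq3$ or $n\geq26$.

\smallskip
{\sf Transitive groups.} In this part we need only $p\leq3$ or $n\geq25$. By Theorem~\ref{TRed}, it suffices to decide irreducibility in its cases (b) and (c).

In case (b), put $a=n/2$. If $a$ is even, the indicator of a block spans an invariant line in the heart. If $a$ is odd, the heart is the direct sum of the hearts of the two blocks, which $G$ interchanges. So it is irreducible exactly when these are non-isomorphic irreducible modules for $G\cap(\SSS_a\times\SSS_a)$. They lift to characteristic $0$, so their irreducibility forces $2$-transitivity on the blocks. This is (iii).

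In case (c), the group $\AAA_n$ gives (i). Let $G\neq\AAA_n$, and suppose first that $\ell=1$. If $G$ is affine and irreducible on the heart, then $p\nmid n$. So the heart lifts to characteristic $0$, and $G$ is $2$-transitive. All other $2$-homogeneous groups are $2$-transitive as well, and Table~I gives (ii).

Now let $\ell\geq2$. If $G$ is irreducible, then so is its overgroup in \eqref{EList}. Apply Proposition~\ref{PSmall}, Lemma~\ref{LGen} and Propositions~\ref{PFlat}, \ref{PAGL} and \ref{PSp}. What remains are the non-affine entries in the upper half of Table~II, and $\la=(n-2,1^2)$ with $p\neq2$ and $G$ affine of degree $2^m$. By Lemma~\ref{LWedge}, the latter case gives exactly (iv) and the entry $\mathsf C_2^4\rtimes\AAA_7$.

\smallskip
{\sf Intransitive groups.} By Theorem~\ref{TRed} and Lemma~\ref{LBr}(i), we may assume that $G$ is a transitive subgroup of $\SSS_{n-1}$ and that $\la$ is JS. For $n=5$ and $p\leq3$, JS partitions label only one-dimensional modules, so $n\geq6$. If $G\geq\AAA_{n-1}$, we get (v) and, by Lemma~\ref{LAlt}, (vi).

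Otherwise write $D\da_{\SSS_{n-1}}=D^\nu$. This is not basic spin, by Lemma~\ref{LSpin}, so the first part decides when $D^\nu\da_G$ is irreducible. In all irreducible cases we may twist by $\sgn$ so that $\nu$ is $(n-2,1)$, $(n-3,1^2)$ or $(n-3,2)$, and $\nu_1\geq\nu_2+2$. So the deleted node was in the first row, and $\la$ is $(n-1,1)$, $(n-2,1^2)$ or $(n-2,2)$. The first two are JS exactly when $p\mid n$, and the third exactly when $p\mid n-2$.

It remains to impose these congruences on the transitive examples of degree $n-1$. Case (ii) yields (vii), and case (iv) yields (viii). Case (iii) yields nothing, since $n$ and $n-1$ would both be even. The upper half of Table~II yields its lower half.
\end{proof}

\end{document}
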